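\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\CSP}{\textsc{Complete Min CSP}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\defproblem}[3]{\medskip\noindent\fbox{\begin{minipage}{.96\textwidth}
#1\\ \textbf{Input:} #2\\ \textbf{Task:} #3\end{minipage}}\medskip}

\title{Approximation Schemes for Minimum Constraint Satisfaction Problems on Complete Instances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Boolean constraint satisfaction instance of arity $k$ is \emph{complete} if every set of $k$ variables carries a nontrivial constraint. We give a randomized efficient approximation scheme for minimizing the number of violated constraints in a complete instance, provided that no constraint is satisfied on a whole two-dimensional subcube. The scheme covers complete \textsc{Min 2-SAT}, for which a constant factor was known, and complete \textsc{Min NAE-3-SAT}, for which a polylogarithmic factor was known in quasi-polynomial time. The condition is best possible: every other predicate that depends on at least two variables gives an APX-hard problem. We also obtain an $\OO(\sqrt{\log n})$-approximation for all complete instances of arity three. For complete \textsc{Min $k$-SAT} with $k\geq4$ we obtain ratio $\OO(n^{k-3})$ and prove that the exponent is optimal. These results answer a question of Anand, Lee and Sharma. The scheme builds on the sampling idea that Fomin, Golovach, Lokshtanov, Panolan and Saurabh introduced for binary matrix approximation.
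\end{abstract}

\section{Introduction}

We study a minimization problem that contains the complete versions of all Boolean constraint satisfaction problems. Its approximability turns out to be governed by one parameter of the constraints.

A \emph{$k$-ary relation} is a set $R\subseteq\{0,1\}^k$. It is \emph{nontrivial} if $R\neq\{0,1\}^k$. A \emph{$j$-dimensional subcube} is the set of all tuples with prescribed values in some $k-j$ coordinates.

\begin{definition}[Dimension of a relation]
The \emph{dimension} of $R$ is the largest $j$ such that $R$ contains a $j$-dimensional subcube. The empty relation has dimension $0$.
\end{definition}

For example, the not-all-equal relation $\{0,1\}^3\setminus\{000,111\}$ contains the subcube $\{010,011\}$, while every two-dimensional subcube contains $000$ or $111$. Its dimension is therefore $1$. A disjunction of $k$ literals has dimension $k-1$, the largest possible for a nontrivial relation.

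Throughout the paper the arity $k\geq2$ is fixed, and hidden constants may depend on it.

\defproblem{\CSP}{A set $V$ of $n$ variables and, for every $k$-element set $e\subseteq V$, a nontrivial relation $R_e\subseteq\{0,1\}^e$.}{Find $\alpha\in\{0,1\}^V$ minimizing the number of sets $e$ with $\alpha|_e\notin R_e$.}

The dimension of an instance is the largest dimension of its relations. We begin with a theorem that applies to all instances.

\begin{theorem}\label{thm:general}
There is a randomized polynomial-time algorithm that, given an instance of \CSP{} of dimension $d$, achieves with probability at least $1-\frac1e$ the approximation ratio
\[
\OO(1)\ \text{ if } d\leq1,\qquad \OO(\sqrt{\log n})\ \text{ if } d=2,\qquad \OO(n^{d-2})\ \text{ if } d\geq3.
\]
\end{theorem}

The main theorem turns the first of these bounds into an approximation scheme.

\begin{theorem}\label{thm:main}
There is a randomized algorithm that, given $0<\varepsilon\leq1$ and an instance of \CSP{} of dimension at most $1$, runs in time $2^{\OO(\varepsilon^{-21})}\cdot n^{\OO(k)}$ and returns a $(1+\varepsilon)$-approximate solution with probability at least $1-\frac1e$.
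\end{theorem}

The exponent of $n$ does not depend on $\varepsilon$. We have not tried to optimize the constant $21$.

\subsection{Applications of the main theorem}

A \emph{copy} of a relation $P\subseteq\{0,1\}^k$ is obtained by permuting its coordinates and negating some of them. We write \CSP$(P)$ for the special case in which every $R_e$ is a copy of $P$.

\paragraph{Min 2-SAT.} In complete \textsc{Min $k$-SAT}, every $k$ variables carry a disjunction of $k$ literals. For $k=2$ the dimension is $1$. In fact, every complete instance of arity two has dimension at most $1$.

\paragraph{Min NAE-3-SAT.} In complete \textsc{Min NAE-$k$-SAT}, every $k$ variables carry $k$ literals that should not all be equal. The dimension is $k-2$.

\begin{corollary}
Complete \textsc{Min 2-SAT} and complete \textsc{Min NAE-3-SAT} have randomized $(1+\varepsilon)$-approximation algorithms with running time $2^{\OO(\varepsilon^{-21})}\cdot n^{\OO(1)}$.
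\end{corollary}

Theorem~\ref{thm:main} also applies to the majority of three literals and, for every $k$, to the constraint that at most one of $k$ literals is false.

\subsection{Longer clauses and other predicates}

A \emph{$j$-face} of $P$ is a $j$-ary relation obtained from a copy of $P$ by fixing the other $k-j$ coordinates to $0$. The next theorem shows the limits of the results above. In \textsc{Min UnCut} one looks for a bipartition of a graph that leaves as few edges uncut as possible.

\begin{theorem}\label{thm:hard}
Let $P$ be a nontrivial relation of dimension $d\geq2$.
\begin{itemize}
\item[(i)] If $P$ depends on at least two coordinates, then for some $\varepsilon>0$ it is NP-hard to approximate \CSP$(P)$ within $1+\varepsilon$.
\item[(ii)] If a disjunction of two literals is a $2$-face of $P$, then a $\rho(n)$-approximation for \CSP$(P)$ gives a $2\rho(m^{\OO(1)})$-approximation for \textsc{Min UnCut} on $m$-vertex simple graphs.
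\item[(iii)] If $d\geq3$ and a disjunction of three literals is a $3$-face of $P$, then for every $\eta>0$ it is NP-hard to approximate \CSP$(P)$ within $n^{d-2-\eta}$.
\end{itemize}
\end{theorem}

If $P$ depends on at most one coordinate, each variable can be optimized separately. Theorems~\ref{thm:main} and~\ref{thm:hard} thus give a dichotomy.

\begin{corollary}
Assume $\mathrm{NP}\not\subseteq\mathrm{BPP}$, and let $P$ be nontrivial. Then \CSP$(P)$ has a randomized polynomial-time approximation scheme if and only if $P$ has dimension at most $1$ or depends on at most one coordinate.
\end{corollary}

For the two families of satisfiability problems the results are as follows.

\begin{center}
\begin{tabular}{lll}
\hline
Complete instances of & Ratio achieved & Lower bound\\
\hline
\textsc{Min 2-SAT}, \textsc{Min NAE-3-SAT} & $1+\varepsilon$ & \\
\textsc{Min 3-SAT}, \textsc{Min NAE-4-SAT} & $\OO(\sqrt{\log n})$ & as hard as \textsc{Min UnCut}\\
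\textsc{Min $k$-SAT}, $k\geq4$ & $\OO(n^{k-3})$ & $n^{k-3-\eta}$\\
\textsc{Min NAE-$k$-SAT}, $k\geq5$ & $\OO(n^{k-4})$ & $n^{k-4-\eta}$\\
\hline
\end{tabular}
\end{center}

\subsection{Previous work}

\paragraph{Complete instances.}
Anand, Lee and Sharma~\cite{ALS} began the systematic study of \CSP. They gave a constant-factor approximation for complete \textsc{Min 2-SAT}, and a quasi-polynomial algorithm that decides whether a complete Boolean instance is satisfiable. They asked whether nontrivial approximation is possible for $k\geq3$.

Anand, Lee, Mazzali and Sharma~\cite{ALMS} then obtained a polylogarithmic approximation for complete \textsc{Min NAE-3-SAT} in quasi-polynomial time, by rounding the Sherali--Adams hierarchy. They also showed that satisfiability of complete Boolean instances can be decided in polynomial time. To our knowledge, these are the best earlier guarantees for the two problems, and no polylogarithmic ratio was known for complete \textsc{Min 3-SAT}.

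\paragraph{Dense instances and fragile constraints.}
Exhaustive sampling approximates every $k$-ary instance within an additive error $\varepsilon n^k$~\cite{AKK,GGR}. This gives no relative guarantee when the optimum is $o(n^k)$. Bazgan, Fernandez de la Vega and Karpinski~\cite{BFK} gave approximation schemes for everywhere-dense instances of minimization problems with parity or conjunction constraints.

Karpinski and Schudy~\cite{KS09} gave linear-time schemes for all everywhere-dense instances with \emph{fragile} constraints, meaning that changing one variable of a satisfied constraint always violates it. They later treated ranking problems in a similar way~\cite{KS11}. The fragile Boolean relations are exactly those of dimension $0$, so the new case of Theorem~\ref{thm:main} is dimension $1$. Exact optimization is NP-hard already in dimension $0$, which includes correlation clustering with two clusters~\cite{GG}.

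\paragraph{General instances.}
Agarwal, Charikar, Makarychev and Makarychev~\cite{ACMM} approximate \textsc{Min 2-SAT} and \textsc{Min UnCut} on arbitrary instances within $\OO(\sqrt{\log n})$. A constant ratio for \textsc{Min UnCut} is ruled out by the Unique Games Conjecture~\cite{KKMO}, and a recent preprint~\cite{OAI} rules it out assuming only $\mathrm{P}\neq\mathrm{NP}$.

\subsection{Our approach}

\paragraph{Short lists (Theorem~\ref{thm:general}).}
Let $\alpha$ be an optimal assignment. We first compute a polynomial-size list that contains an assignment at distance $s$ from $\alpha$, where $s^{d+1}n^{k-d-1}=\OO(\opt)$. After $k-d-1$ variables are fixed, the satisfying assignments of every subinstance form a class of VC dimension at most $d$. We sample as many variables as we can without meeting a constraint that $\alpha$ violates. We then predict the other variables by the one-inclusion graph algorithm of Haussler, Littlestone and Warmuth~\cite{HLW}. The outcome can be seen as a noise-tolerant, algorithmic relative of Haussler's packing bound~\cite{Haussler}.

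At this distance, only $\OO(\opt)$ constraints contain more than $d$ wrong variables. For $d=1$ what remains is a linear problem. For $d=2$ we reduce it to \textsc{Min 2-SAT} using sunflowers.

\paragraph{The approximation scheme (Theorem~\ref{thm:main}).}
For ratio $1+\varepsilon$, the constraints with two wrong variables can no longer be ignored. Exhaustive sampling would handle them if we knew a set of $\OO(s)$ variables containing the wrong ones. However, $s$ may be much smaller than $n$.

Here we use the key idea of Fomin, Golovach, Lokshtanov, Panolan and Saurabh~\cite{FGLPS}; Ban et al.~\cite{Ban} independently used a similar one. To choose binary cluster centers, they decide all coordinates from a single sample of constant size. Many decisions are wrong, but their Sampling Lemma bounds the expected loss in each coordinate by $\varepsilon$ times the optimal cost of that same coordinate. Linearity of expectation then takes the place of a union bound.

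In our setting each variable decides whether to keep its current value or to join a pool of variables that will be reoptimized. We attach a fixed price to joining, and the variable estimates the cost of staying from a constant number of wrong variables. A lemma of the same form as theirs bounds both the size of the pool and the loss caused by the variables left outside. A union bound would need $\Omega(\log n)$ samples, which would put $\varepsilon$ into the exponent of $n$.

The sample has to come from the unknown set of wrong variables. As in~\cite{FGLPS}, and before that in the work of Kumar, Sabharwal and Sen~\cite{KSS}, we proceed in rounds. In every round, either the pool is already good enough or a constant fraction of it consists of wrong variables.

\medskip
Sections~\ref{sec:prelim} and~\ref{sec:notation} collect known results and notation, and Section~\ref{sec:sampling} proves the Sampling Lemma. Section~\ref{sec:list} constructs the list, from which Section~\ref{sec:warm} derives Theorem~\ref{thm:general}. Sections~\ref{sec:hidden} and~\ref{sec:final} prove Theorem~\ref{thm:main}, and Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}.

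\section{Preliminaries}\label{sec:prelim}

We write $d_H$ for the Hamming distance, and call a set of size $j$ a $j$-set. The only probabilistic tools we need are the inequalities of Markov and Chebyshev.

\paragraph{VC dimension.}
A class $H\subseteq\{0,1\}^M$ \emph{shatters} a set $f\subseteq M$ if every element of $\{0,1\}^f$ is the restriction of a member of $H$. The \emph{VC dimension} of $H$ is the largest size of a shattered set. The \emph{one-inclusion graph} of $H$ has vertex set $H$, and two members are adjacent if they differ in exactly one coordinate.

\begin{proposition}[Sauer~\cite{Sauer}, Shelah~\cite{Shelah}]\label{prop:sauer}
If $H\subseteq\{0,1\}^M$ has VC dimension at most $d$, then $|H|\leq(|M|+1)^d$.
\end{proposition}

\begin{proposition}[Haussler, Littlestone and Warmuth~\cite{HLW}]\label{prop:hlw}
If $H\subseteq\{0,1\}^M$ has VC dimension at most $d$, then its one-inclusion graph has an orientation with all out-degrees at most $d$. Such an orientation can be found in time polynomial in $|H|$ and $|M|$.
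\end{proposition}

\paragraph{Min 2-SAT.} The following algorithm is used only for instances of dimension at least $2$.

\begin{proposition}[Agarwal et al.~\cite{ACMM}]\label{prop:acmm}
Given a weighted collection of clauses with at most two literals each over $n$ variables, the minimum weight of violated clauses can be approximated within $\OO(\sqrt{\log n})$ in randomized polynomial time.
\end{proposition}

\section{Notations related to \CSP}\label{sec:notation}

An assignment $\alpha$ \emph{violates} a $k$-set $e$ if $\alpha|_e\notin R_e$. We write $\cost(\alpha)$ for the number of violated sets and $\opt$ for the minimum cost. For $S\subseteq V$, the assignment $\beta^S$ is obtained from $\beta$ by flipping the variables of $S$, and $\beta^v$ stands for $\beta^{\{v\}}$. We put
\[
L=n^{k-2}.
\]
Any two variables lie together in at most $L$ constraints. Consequently, the cost is almost linear near any assignment.

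\begin{lemma}\label{lem:linear}
For every assignment $\beta$ and every $S\subseteq V$,
\[
\Bigl|\cost(\beta^S)-\cost(\beta)-\sum_{v\in S}\bigl(\cost(\beta^v)-\cost(\beta)\bigr)\Bigr|\leq2|S|^2L .
\]
\end{lemma}

\begin{proof}
Consider the contribution of a set $e$ with $|e\cap S|=j$ to the expression inside the absolute value. It is zero if $j\leq1$. For $j\geq2$ its absolute value is at most $j+1\leq3\binom j2$. Finally, $\sum_e\binom{|e\cap S|}{2}\leq\binom{|S|}{2}L$.
\end{proof}

\section{Sampling against a fixed price}\label{sec:sampling}

Suppose that we must pay either an unknown amount $p$ or a known price $\theta$, and that we choose by looking at a few samples with mean $p$. The following variant of the Sampling Lemma of~\cite{FGLPS} says that the expected payment is nearly optimal in the relative sense, however small $p$ is.

\begin{lemma}[Sampling Lemma]\label{lem:sampling}
Let $0<\theta,\eta\leq1$ and $r\geq3/(\theta\eta^2)$. Let $Q$ be the average of $r$ independent random variables with values in $[0,1]$ and mean $p$. Put $D=\theta$ if $Q\geq\theta$, and $D=p$ otherwise. Then
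\[
\E[D]\leq(1+\eta)\min\{p,\theta\}.
\]
\end{lemma}

\begin{proof}
Let $\mu=\min\{p,\theta\}$ and $\Delta=|p-\theta|$. The difference $D-\mu$ is either $0$ or $\Delta$. If $\Delta\leq\eta\theta/2$, then $\mu\geq\theta/2$, so $\Delta\leq\eta\mu$ and we are done.

Assume that $\Delta>\eta\theta/2$. We can have $D\neq\mu$ only if $|Q-p|\geq\Delta$. The variance of $Q$ is at most $p/r$, so Chebyshev's inequality gives
\[
\E[D]-\mu\leq\Delta\cdot\frac{p}{r\Delta^2}=\frac{p}{r\Delta}.
\]

\noindent\textbf{Case 1:} $p<\theta$. Then $\frac{p}{r\Delta}\leq\frac{2p}{r\eta\theta}\leq\eta p=\eta\mu$.

\smallskip
\noindent\textbf{Case 2:} $p>\theta$. Then $\frac p\Delta=1+\frac\theta\Delta\leq\frac3\eta$, and hence $\frac{p}{r\Delta}\leq\frac{3}{r\eta}\leq\eta\theta=\eta\mu$.
\end{proof}

\section{Short lists of assignments}\label{sec:list}

In this section we show that every cheap assignment is close to a member of a short list. This is the only step of our algorithms that uses completeness.

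\begin{lemma}[List Lemma]\label{lem:list}
There are a constant $C=C(k)$ and a randomized algorithm with the following properties. Given $1\leq d<k$ and an instance of dimension at most $d$, the algorithm computes in time $n^{\OO(k)}$ a list of assignments. For every fixed assignment $\alpha$, with probability at least $\frac12$ the list contains an assignment $\beta$ with
\[
d_H(\alpha,\beta)^{d+1}\cdot n^{k-d-1}\leq C\cdot\cost(\alpha).
\]
\end{lemma}

\begin{proof}
Let $q=d+1$. Consider a $(k-q)$-set $Z\subseteq V$ and an assignment $\zeta\in\{0,1\}^Z$, and let $V'=V\setminus Z$. For $M\subseteq V'$, let $H(M)$ be the class of all $h\in\{0,1\}^M$ such that $h$ and $\zeta$ together satisfy $R_{f\cup Z}$ for every $q$-set $f\subseteq M$.

If $H(M)$ shattered a $q$-set $f$, then $R_{f\cup Z}$ would contain a $q$-dimensional subcube. Thus $H(M)$ has VC dimension at most $d$. As in the decision algorithm of~\cite{ALMS}, we can compute $H(M)$ by adding the variables one at a time and discarding the extensions that violate a constraint. By Proposition~\ref{prop:sauer}, this takes time $n^{\OO(k)}$. We orient the one-inclusion graph of $H(M)$ by Proposition~\ref{prop:hlw}, using a deterministic rule that depends only on $Z$, $\zeta$ and the set $M$.

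For $X\subseteq V'$ and $h\in H(X)$, the \emph{prediction} from $h$ is the following assignment. It equals $\zeta$ on $Z$ and $h$ on $X$. To define it on $v\in V'\setminus X$, look at the extensions of $h$ in $H(X\cup\{v\})$.
\begin{itemize}
\item If there is none, give $v$ the value $0$.
\item If there is one, give $v$ its value in that extension.
\item If there are two, they are adjacent. Give $v$ its value in the head of the edge joining them.
\end{itemize}

\paragraph{Algorithm.}
Start the list with the all-zero assignment. For every $Z$ and $\zeta$, add all members of $H(V')$, extended by $\zeta$. Moreover, for every $m\in\{1,\dots,|V'|\}$, draw a uniformly random $(m-1)$-set $X\subseteq V'$ and add the predictions from all $h\in H(X)$. The running time is $n^{\OO(k)}$.

\paragraph{Correctness.}
Let $x=\cost(\alpha)/\binom nk$. Since $n^kx\leq k^k\cost(\alpha)$, it suffices to find $\beta$ with $d_H(\alpha,\beta)^q=\OO(n^qx)$.

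Given $Z$, call a $q$-set $f\subseteq V'$ \emph{bad} if $\alpha$ violates $f\cup Z$. If $Z$ and then $f$ are chosen uniformly, then $f\cup Z$ is a uniform $k$-set. Hence for some $Z$ at most an $x$ fraction of the $q$-sets are bad. Fix this $Z$ and let $\zeta=\alpha|_Z$. Note that $\alpha|_M\in H(M)$ if and only if $M$ contains no bad set.

Let $m$ be the largest integer in $\{0,\dots,|V'|\}$ with $m^qx\leq\frac14$. If $m=|V'|$, then the number of bad sets is at most $\frac14$, hence zero, and $\alpha$ is in the list. If $m=0$, then $x>\frac14$ and any member of the list will do. In the remaining case,
\begin{equation}\label{eq:m}
m^qx\leq\tfrac14<(2m)^qx .
\end{equation}

Let $X$ be the set drawn for this $m$, and let $\mathcal E$ be the event that $X$ contains no bad set. By \eqref{eq:m}, $\Pr(\mathcal E)\geq\frac34$. When $\mathcal E$ occurs, the list contains the prediction $\beta$ from $\alpha|_X$.

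Choose $v$ uniformly from $V'\setminus X$ and let $M=X\cup\{v\}$. Then $M$ is a uniform $m$-set, and given $M$, the variable $v$ is uniform in $M$. If $\mathcal E$ occurs and $\beta(v)\neq\alpha(v)$, then one of the following happens.
\begin{itemize}
\item The set $M$ contains a bad set that includes $v$. This has probability at most $\binom{m-1}{q-1}x\leq\frac1{4m}$.
\item We have $\alpha|_M\in H(M)$, and an edge in direction $v$ leaves $\alpha|_M$. For each $M$ this holds for at most $d$ variables $v$, so the probability is at most $\frac dm$.
\end{itemize}
The two probabilities add up to at most $k/m$. Therefore $\E[\mathbf 1_{\mathcal E}\cdot d_H(\alpha,\beta)]\leq kn/m$. By Markov's inequality, with probability at least $\frac34-\frac14$ the event $\mathcal E$ occurs and $d_H(\alpha,\beta)\leq4kn/m$. In this case \eqref{eq:m} gives $d_H(\alpha,\beta)^q\leq4(8k)^qn^qx$.
\end{proof}

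\section{Warm up: Proof of Theorem~\ref{thm:general}}\label{sec:warm}

An assignment close to an optimal one may still be expensive. We give two ways of repairing it. In both lemmas, $\alpha$ is unknown to the algorithm.

\begin{lemma}\label{lem:first}
Given an assignment $\beta_0$ and an integer $s_0\geq d_H(\alpha,\beta_0)$, one can compute in polynomial time an assignment $\beta$ with $d_H(\alpha,\beta)\leq2s_0$ and $\cost(\beta)\leq\cost(\alpha)+4s_0^2L$.
\end{lemma}

\begin{proof}
By sorting, find a set $S$ of size at most $s_0$ that minimizes $\sum_{v\in S}(\cost(\beta_0^v)-\cost(\beta_0))$, and return $\beta=\beta_0^S$. The set on which $\alpha$ and $\beta_0$ differ is among the candidates. Applying Lemma~\ref{lem:linear} to that set and to $S$ gives the bound on the cost. The bound on the distance is the triangle inequality.
\end{proof}

The second repair uses the sunflower argument of Erd\H{o}s and Rado~\cite{ER}. It also uses a simple form of the persistency of the linear relaxation of \textsc{Min 2-SAT}~\cite{HHS}.

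\begin{lemma}\label{lem:second}
Let $k\geq3$. Given an assignment $\beta$ and a positive integer $s\geq d_H(\alpha,\beta)$, one can compute in randomized polynomial time an assignment of cost $\OO(\sqrt{\log n})\cdot\cost(\alpha)+\OO(s^3n^{k-3})$.
\end{lemma}

\begin{proof}
We look for the set $S$ of variables to flip in $\beta$. A \emph{clause} is a pair $(A,B)$ of disjoint sets of variables. Its literals are ``$v\notin S$'' for $v\in A$ and ``$v\in S$'' for $v\in B$. Thus $S$ violates the clause if $A\subseteq S$ and $B\cap S=\emptyset$. Each tuple missing from a relation $R_e$ gives one \emph{long} clause with $A\cup B=e$, and $\cost(\beta^S)$ is the number of long clauses violated by $S$.

For every set $A$ with $|A|\leq2$, let $\mathcal H_A$ be the family of sets $B$ such that $(A,B)$ is a long clause. We process it as follows. For each $K\subseteq V\setminus A$ with $|A|+|K|\leq2$, greedily build a maximal collection of members $B\supseteq K$ whose \emph{petals} $B\setminus K$ are pairwise disjoint. The petals are nonempty because $k\geq3$. If some collection has at least $2s$ members, remove $2s$ of them from $\mathcal H_A$, create a \emph{short} clause $(A,K)$ of weight $2s$, and start again. Otherwise stop.

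Let $G(S)$ be the total weight of the short clauses violated by $S$.

\begin{claim}\label{clm:sunflower}
If $|S|\leq s$, then $G(S)\leq2\cost(\beta^S)$. If $|S|\leq4s$, then $\cost(\beta^S)\leq G(S)+\OO(s^3n^{k-3})$.
\end{claim}

\begin{proof}
Suppose that $|S|\leq s$ and $S$ violates a short clause. The set $S$ meets at most $s$ of the $2s$ petals, so it violates at least $s$ of the long clauses removed for this short clause. No long clause is removed twice, and the first statement follows.

For the second statement, we count three kinds of violated long clauses $(A,B)$. Those that were removed number at most $G(S)$, since their short clauses are violated too. Those with $|A|\geq3$ number at most $|S|^3n^{k-3}$, since at most one long clause is violated on each $k$-set.

The remaining ones have $|A|\leq2$ and $B$ in the final family $\mathcal H_A$. For each $K$ with $|A|+|K|\leq2$, the petals of the last maximal collection cover fewer than $2sk$ variables. By maximality, every $B\supseteq K$ in $\mathcal H_A$ contains one of these variables. Starting with $K=\emptyset$, we can thus name $3-|A|$ distinct elements of $B$ one after another, with at most $2sk$ choices for each. The other $k-3$ elements are arbitrary, so $|\mathcal H_A|\leq(2sk)^{3-|A|}n^{k-3}$. Summing over the sets $A\subseteq S$ of size at most $2$ gives $\OO(s^3n^{k-3})$.
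\end{proof}

Let $\alpha=\beta^{S^*}$. It remains to minimize $G$ approximately while keeping $S$ small. For $y\in[0,1]^V$, give the literal ``$v\in S$'' the value $y_v$ and its negation the value $1-y_v$. The \emph{deficit} of a short clause is $\max\{0,1-\sigma\}$, where $\sigma$ is the sum of the values of its literals. By linear programming, find $y$ minimizing the weighted sum of deficits subject to $\sum_vy_v\leq s$. The minimum is at most $G(S^*)$.

Choose $t$ uniformly from $[\frac14,\frac12)$ and fix every literal of value at most $t$ to be false. Every $v$ with $y_v\leq\frac14$ is then excluded from $S$, so every set consistent with the fixing has size at most $4s$. Let $S_t$ be the consistent set that agrees with $S^*$ on the unfixed variables.

Consider a short clause that is satisfied by $S^*$ and violated by $S_t$. One of its literals was fixed to be false, so the smaller literal value $y'$ is at most $t$. The other literal was not fixed to be true, so its value $y''$ is less than $1-t$. (If there is no other literal, put $y''=0$.) Hence $t\in[y',1-y'')$, and the length of this interval is the deficit of the clause. It follows that
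\[
\E[G(S_t)]\leq G(S^*)+4G(S^*)\leq10\cost(\alpha),
\]
where the last step uses Claim~\ref{clm:sunflower}.

There are only $\OO(n)$ different fixings. We try all of them and apply Proposition~\ref{prop:acmm} to the unfixed variables. This yields a set $S$ with $|S|\leq4s$ and $G(S)=\OO(\sqrt{\log n})\cdot\cost(\alpha)$. By Claim~\ref{clm:sunflower}, the assignment $\beta^S$ has the required cost.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\alpha$ be optimal, and treat dimension $0$ as $d=1$. Compute the list of Lemma~\ref{lem:list}. For every member and every $s\in\{1,\dots,n\}$, run Lemma~\ref{lem:first} if $d=1$ and Lemma~\ref{lem:second} if $d\geq2$. Return the cheapest assignment seen, including the members of the list.

With probability at least $\frac12$, some member is at a distance $s$ from $\alpha$ with $s^{d+1}n^{k-d-1}\leq C\cdot\opt$. If $s=0$, this member is optimal. If $d=1$, we obtain cost at most $(1+4C)\opt$. If $d\geq2$ and $s\geq1$, then
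\[
s^3n^{k-3}=(n/s)^{d-2}\cdot s^{d+1}n^{k-d-1}\leq Cn^{d-2}\cdot\opt,
\]
so the ratio is $\OO(\sqrt{\log n}+n^{d-2})$. A constant number of repetitions gives the stated probability.
\end{proof}

\section{Sampling a hidden set of variables}\label{sec:hidden}

Throughout this section, $\beta$ is a known assignment, $\alpha$ is an unknown one, and $S$ is the set of variables on which they differ. We are also given a real number $s>0$ such that
\begin{equation}\label{eq:close}
|S|\leq s,\qquad\cost(\alpha)\leq s^2L,\qquad\cost(\beta)\leq s^2L .
\end{equation}
We fix $\theta\leq\frac12$ such that $1/\theta$ is a positive integer, and let $r=3/\theta^5$. The aim is to find a set $U$ of size $\OO(s/\theta^3)$ such that correcting $\beta$ inside $U$ is almost as good as correcting it everywhere.

\subsection{Partial corrections}

For distinct variables $u$ and $v$, let
\[
a(u,v)=\frac1L\cdot\bigl|\{e : u,v\in e\text{ and }\beta^u\text{ violates }e\}\bigr|,
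\]
and let $a(u,u)=0$. These numbers lie in $[0,1]$ and can be computed from $\beta$. For sets $A$ and $B$ we write $a(A,B)=\sum_{u\in A,\,v\in B}a(u,v)$.

\begin{lemma}\label{lem:mass}
$a(S,V)\leq2ks^2$.
\end{lemma}

\begin{proof}
The number $L\cdot a(S,V)$ is $k-1$ times the number of pairs $(u,e)$ such that $u\in e\cap S$ and $\beta^u$ violates $e$. If $e\cap S=\{u\}$, then $\beta^u$ agrees with $\alpha$ on $e$, so there are at most $\cost(\alpha)\leq s^2L$ such pairs. At most $s^2L$ pairs have $|e\cap S|\geq2$.
\end{proof}

Let $U_0$ be the set of variables that lie in at least $\theta sL$ sets violated by $\beta$. By \eqref{eq:close},
\begin{equation}\label{eq:U0}
|U_0|\leq\frac{k\cdot\cost(\beta)}{\theta sL}\leq\frac{ks}{\theta}.
\end{equation}

\begin{lemma}\label{lem:partial}
If $s\leq\theta n$ and $U_0\subseteq U\subseteq V$, then
\[
\cost(\beta^{S\cap U})\leq\cost(\alpha)+2\theta s^2L+L\cdot a(S\cap U,\,S\setminus U).
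\]
\end{lemma}

\begin{proof}
We count the sets $e$ that are violated by $\beta^{S\cap U}$ but not by $\alpha$. Each of them contains a variable $v\in S\setminus U$ and falls into at least one of three cases.
\begin{itemize}
\item The set $e$ is disjoint from $S\cap U$. Then $\beta$ violates $e$. Since $v\notin U_0$, there are at most $|S|\cdot\theta sL\leq\theta s^2L$ such sets.
\item We have $|e\cap S|\geq3$. There are at most $s^3n^{k-3}\leq\theta s^2L$ such sets.
\item We have $e\cap S=\{u,v\}$ with $u\in S\cap U$. Then $\beta^u$ violates $e$. There are at most $L\cdot a(S\cap U,S\setminus U)$ such sets.\qedhere
\end{itemize}
\end{proof}

\subsection{Growing the pool}

It remains to make the last term in Lemma~\ref{lem:partial} small. For a sequence of variables $u_1,\dots,u_r$, define
\[
\Gamma(u_1,\dots,u_r)=\Bigl\{v\in V:\frac1r\sum_{i=1}^ra(u_i,v)\geq\theta\Bigr\}.
\]

\begin{lemma}[Algorithmic Sampling Lemma]\label{lem:algsampling}
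Let $A\subseteq S$ with $|A|\geq\theta s$. Draw $u_1,\dots,u_r$ independently and uniformly from $A$, and let $\Gamma=\Gamma(u_1,\dots,u_r)$. Then with probability at least $\frac12$,
\[
|\Gamma|\leq\frac{6ks}{\theta^2}\qquad\text{and}\qquad a(A,S\setminus\Gamma)\leq5k\theta s^2 .
\]
\end{lemma}

\begin{proof}
For $v\in V$, let $p_v=a(A,\{v\})/|A|$. This is the mean of $a(u_i,v)$. By Lemma~\ref{lem:mass}, $\sum_vp_v\leq2ks/\theta$. Put $D_v=\theta$ if $v\in\Gamma$ and $D_v=p_v$ otherwise, and let
\[
Y=\sum_{v\in V}\bigl(D_v-\min\{p_v,\theta\}\bigr).
\]
All terms of this sum are nonnegative. We apply Lemma~\ref{lem:sampling} with $\eta=\theta^2$ to each term. By linearity of expectation, $\E[Y]\leq\theta^2\sum_vp_v\leq2k\theta s$. Hence $Y\leq4k\theta s$ with probability at least $\frac12$. In that case
\[
\theta|\Gamma|\leq\sum_{v\in V}D_v\leq\sum_{v\in V}p_v+Y\leq\frac{6ks}{\theta}
\]
and
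\[
a(A,S\setminus\Gamma)=|A|\sum_{v\in S\setminus\Gamma}D_v\leq s\,(\theta|S|+Y)\leq5k\theta s^2 .\qedhere
\]
\end{proof}

We cannot sample from $S$ directly, so we sample from the current pool. Starting from $U_0$, for $i=0,\dots,1/\theta-1$ we draw $u_1,\dots,u_r$ independently and uniformly from $U_i$ and set
\begin{equation}\label{eq:grow}
U_{i+1}=U_i\cup\Gamma(u_1,\dots,u_r).
\end{equation}
If $U_i$ is empty, we let $U_{i+1}$ be empty as well.

\begin{lemma}\label{lem:pool}
With probability at least $2^{-\OO(\theta^{-6}\log(1/\theta))}$, one of the sets $U\in\{V,U_0,\dots,U_{1/\theta}\}$ satisfies
\[
|U|\leq\frac{7ks}{\theta^3}\qquad\text{and}\qquad\cost(\beta^{S\cap U})\leq\cost(\alpha)+7k\theta s^2L .
\]
\end{lemma}

\begin{proof}
If $s>\theta n$, then $U=V$ has both properties. Assume that $s\leq\theta n$. Let $A_i=S\cap U_i$ and $A_{-1}=\emptyset$. Call an index $i\leq1/\theta$ \emph{regular} if
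\[
|U_i|\leq\frac{ks}{\theta}+i\cdot\frac{6ks}{\theta^2},\qquad
a(A_{i-1},S\setminus U_i)\leq5k\theta s^2,\qquad
|A_{i-1}|\geq i\theta s .
\]
By \eqref{eq:U0}, the index $0$ is regular. Let $i$ be a regular index, so that $|U_i|\leq7ks/\theta^3$. We condition on $U_0,\dots,U_i$ and distinguish two cases.

\smallskip
\noindent\textbf{Case 1:} $|A_i\setminus A_{i-1}|\leq\theta s$. Since $a(u,v)\leq1$, we have
\[
a(A_i,S\setminus U_i)\leq5k\theta s^2+\theta s^2\leq6k\theta s^2 .
\]
By Lemma~\ref{lem:partial} and $k\geq2$, the set $U_i$ has both properties.

\smallskip
\noindent\textbf{Case 2:} $|A_i\setminus A_{i-1}|>\theta s$. Then $s\geq|A_i|>(i+1)\theta s$, and in particular $i+1<1/\theta$. All $r$ samples drawn from $U_i$ lie in $A_i$ with probability at least $(\theta^4/(7k))^r$. Conditioned on this, they are independent and uniform in $A_i$. By Lemma~\ref{lem:algsampling}, the index $i+1$ is therefore regular with probability at least $\pi=\frac12(\theta^4/(7k))^r$.

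\smallskip
Case~2 occurs fewer than $1/\theta$ times. Hence we reach Case~1 at a regular index with probability at least $\pi^{1/\theta}=2^{-\OO(\theta^{-6}\log(1/\theta))}$.
\end{proof}

\section{Putting the pieces together: Proof of Theorem~\ref{thm:main}}\label{sec:final}

\subsection{Optimizing inside the pool}

Inside the pool an additive approximation is enough. We use the standard method of exhaustive sampling in groups~\cite{AKK,GGR}. We include the proof because the error must scale with the size of the pool, while the linear terms of the objective can be much larger.

\begin{lemma}\label{lem:additive}
Let $\beta$ be an assignment, let $U\subseteq V$, and let $1/\gamma$ be a positive integer. In time $2^{\OO(\gamma^{-3})}n^{\OO(k)}$ one can compute an assignment that, with probability at least $\frac12$, has cost at most
\[
\min_{T\subseteq U}\cost(\beta^T)+\OO(\gamma|U|^2L).
\]
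\end{lemma}

\begin{proof}
Let $\ell=|U|$. If $\ell\leq\max\{k,1/\gamma\}$, we try all subsets of $U$. Otherwise, for $x\in\{0,1\}^U$ let $F(x)=\cost(\beta^{\{v:x_v=1\}})$. Write $F$ as a multilinear polynomial $\sum_Ic_Ix_I$ of degree at most $k$, where $x_I=\prod_{v\in I}x_v$. Only constraints containing $I$ contribute to $c_I$, each by at most $2^k$ in absolute value. Thus $|c_I|\leq2^kn^{k-|I|}$.

Let $t=(t_1,\dots,t_{k-1})$ be a uniformly random sequence of distinct elements of $U$, and let $I_j=\{t_1,\dots,t_j\}$. For $v\in U$ define
\[
Y_v(t,x)=c_{\{v\}}+\sum_{\substack{1\leq j\leq k-1\\ v\notin I_j}}\binom\ell j\,c_{I_j\cup\{v\}}\,x_{I_j}.
\]
The mean of $Y_v(t,x)$ is the partial derivative $\partial_vF(x)$. Each term of the sum has absolute value at most $\ell^j2^kn^{k-j-1}\leq2^k\ell L$. So the average of $Y_v(t,x)$ over $\gamma^{-2}$ independent sequences differs from $\partial_vF(x)$ by at most $\gamma k2^k\ell L$ in expectation.

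Split $U$ into $1/\gamma$ groups of size at most $2\gamma\ell$, and draw $\gamma^{-2}$ fresh sequences for each group. Let $x^0$ minimize $F$. We obtain $x^i$ from $x^{i-1}$ by resetting the variables of the $i$-th group. A variable $v$ receives the value $1$ if the estimate of $\partial_vF(x^{i-1})$ from the sequences of this group is negative, and $0$ otherwise.

By this rule, the product of $x^i_v-x^{i-1}_v$ with the estimate is never positive. Hence $(x^i_v-x^{i-1}_v)\,\partial_vF(x^{i-1})$ is at most the absolute error of the estimate. The point $x^{i-1}$ is independent of the sequences of the $i$-th group, so Lemma~\ref{lem:linear} gives
\[
\E[F(x^i)-F(x^{i-1})]\leq2\gamma\ell\cdot\gamma k2^k\ell L+2(2\gamma\ell)^2L=\OO(\gamma^2\ell^2L).
\]
Summing over the groups, the nonnegative random variable $F(x^{1/\gamma})-F(x^0)$ has mean $\OO(\gamma\ell^2L)$. With probability at least $\frac12$ it is at most twice its mean.

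The algorithm does not know $x^0$. However, the new values in the $i$-th group depend on $x^{i-1}$ only through the $(k-1)\gamma^{-2}$ sampled entries. Thus $x^{1/\gamma}$ is determined by the sequences and $(k-1)\gamma^{-3}$ bits. We try all values of these bits and return the cheapest result.
\end{proof}

\subsection{The algorithm and its analysis}

Let $\theta=\Theta(\varepsilon)$ be sufficiently small, with $1/\theta$ an integer. One run of the algorithm proceeds as follows.

\medskip
\noindent\fbox{\begin{minipage}{.96\textwidth}
\begin{enumerate}
\item Compute the list of Lemma~\ref{lem:list} with $d=1$.
\item For every $\beta_0$ in the list and every $s_0\in\{0,\dots,n\}$:
\begin{enumerate}
\item Compute $\beta$ from $\beta_0$ and $s_0$ by Lemma~\ref{lem:first}. If $\cost(\beta)=0$, return $\beta$.
\item Set $s=\max\{2s_0,\sqrt{\cost(\beta)/L}\}$, and compute $U_0,\dots,U_{1/\theta}$ by \eqref{eq:grow}.
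\item For each $U\in\{V,U_0,\dots,U_{1/\theta}\}$, apply Lemma~\ref{lem:additive} to $\beta$ and $U$ with $\gamma=\theta^7$.
\end{enumerate}
\item Return the cheapest assignment found.
\end{enumerate}
\end{minipage}}

\paragraph{Correctness.}
Let $\alpha$ be optimal. With probability at least $\frac12$, the list contains $\beta_0$ such that $s_0=d_H(\alpha,\beta_0)$ satisfies $s_0^2L\leq C\cdot\opt$. Consider the iteration for this pair. We may assume that $\cost(\beta)>0$, so $s>0$. By Lemma~\ref{lem:first},
\[
d_H(\alpha,\beta)\leq s\qquad\text{and}\qquad\cost(\alpha)\leq\cost(\beta)\leq s^2L\leq(1+4C)\,\opt .
\]
In particular, \eqref{eq:close} holds. Suppose that Lemma~\ref{lem:pool} provides a set $U$, and that Lemma~\ref{lem:additive} succeeds on this set. Then the algorithm finds an assignment of cost at most
\[
\opt+7k\theta s^2L+\OO\Bigl(\theta^7\cdot\Bigl(\frac{7ks}{\theta^3}\Bigr)^2L\Bigr)=\opt+\OO(\theta s^2L)=(1+\OO(\theta))\,\opt .
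\]
By the choice of $\theta$, this is at most $(1+\varepsilon)\opt$.

\paragraph{Running time.}
One run takes time $2^{\OO(\theta^{-21})}n^{\OO(k)}$ and succeeds with probability at least $p=2^{-\OO(\theta^{-6}\log(1/\theta))}$. The best of $\lceil1/p\rceil$ independent runs is a $(1+\varepsilon)$-approximation with probability at least $1-\frac1e$. The total time is $2^{\OO(\varepsilon^{-21})}n^{\OO(k)}$, and Theorem~\ref{thm:main} follows.\qed

\section{Lower bounds: Proof of Theorem~\ref{thm:hard}}\label{sec:hard}

We pad an arbitrary instance with dummy variables, a standard device for producing dense instances (see, e.g.,~\cite{ALS}). A subcube contained in $P$ lets us switch off the unwanted constraints, provided that the dummy variables keep their intended values. The first lemma enforces these values. We call $P$ \emph{even} if it is invariant under negating all coordinates simultaneously.

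\begin{lemma}\label{lem:gadget}
Let $P$ be nonempty and nontrivial. For every sufficiently large $g$, there is an instance of \CSP$(P)$ on $g$ variables whose set of satisfying assignments is $\{\mathbf0,\mathbf1\}$ if $P$ is even, and $\{\mathbf0\}$ otherwise.
\end{lemma}

\begin{proof}
For every $k$-set, choose independently and uniformly one of the copies of $P$ that contain $\mathbf0$. Each such copy has probability at least $\pi=1/(k!2^k)$.

Some edge of the cube has exactly one end in $P$. Hence for every unit vector, some copy contains $\mathbf0$ but not this vector. An assignment with $t$ ones, where $1\leq t\leq g/2$, restricts to a unit vector on at least $t\binom{\lceil g/2\rceil}{k-1}\geq tg/2$ sets. The probability that some assignment of this kind is satisfying is therefore at most $\sum_{t\geq1}g^t(1-\pi)^{tg/2}$, which tends to $0$ as $g$ grows. If $P$ is even, the satisfying assignments are closed under negation, and we are done.

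If $P$ is not even, some copy contains $\mathbf0$ but not $\mathbf1$. An assignment with more than $g/2$ ones restricts to $\mathbf1$ on $\Omega(g^2)$ sets. The probability that some such assignment is satisfying is at most $2^g(1-\pi)^{\Omega(g^2)}$, which also tends to $0$.
\end{proof}

\begin{lemma}\label{lem:reduction}
Let $P$ be nontrivial of dimension $d$, and let $1\leq j\leq d$. Let $\Phi$ be a set of distinct constraints over $m$ variables, each of which is a $j$-face of $P$ on $j$ distinct variables. For every $N\geq m+|\Phi|$, one can construct in time $N^{\OO(k)}$ an instance $J$ of \CSP$(P)$ on $n=\Theta(N)$ variables with the following properties.
\begin{itemize}
\item[(a)] $\opt(J)\leq N^{k-j}\opt(\Phi)+m^{d+1}n^{k-d-1}$.
\item[(b)] From an assignment of cost $c$ for $J$, one can compute an assignment that violates at most $c/N^{k-j}$ constraints of $\Phi$.
\end{itemize}
\end{lemma}

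\begin{proof}
Fix an instance from Lemma~\ref{lem:gadget} on $g\geq2^{2^k}$ variables, and call it the gadget. It depends only on $P$. The variables of $J$ are those of $\Phi$, together with a group of $N$ dummy variables for each variable of the gadget.

To each $\varphi\in\Phi$ assign a set of $k-j$ groups, so that different constraints on the same $j$ variables receive different sets. This is possible because $k-j\geq1$ and there are at most $2^{2^j}$ relations on $j$ variables. The constraints of $J$ are of four types.
\begin{enumerate}
\item Any $k$ dummy variables from $k$ distinct groups receive the constraint of the gadget on these groups.
\item The variables of $\varphi\in\Phi$, together with any choice of one dummy variable from each group assigned to $\varphi$, receive a copy of $P$ that becomes $\varphi$ when the dummy variables are $0$.
\item Every other $k$-set with at most $d$ variables of $\Phi$ receives a copy of $P$ that is satisfied whenever its dummy variables are $0$. Such a copy exists because $P$ contains a $d$-dimensional subcube.
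\item The remaining $k$-sets receive arbitrary copies of $P$. There are at most $m^{d+1}n^{k-d-1}$ of them.
\end{enumerate}
Extending an optimal assignment for $\Phi$ by zeros proves (a).

For (b), fix an assignment of cost $c$ for $J$. Consider its restriction to the variables of $\Phi$ and the negation of this restriction. Let $b$ be the number of constraints of $\Phi$ violated by the better of the two.

Pick one representative from each group, independently and uniformly. Let $p$ be the probability that the values of the representatives do not satisfy the gadget. By averaging, at least $pN^k$ constraints of the first type are violated.

With probability $1-p$, either all representatives are $0$, or all are $1$ and $P$ is even. In both cases, at least $b$ of the constraints of the second type whose dummy variables are all representatives are violated. By averaging again, at least $(1-p)N^{k-j}b$ constraints of the second type are violated. Since $b\leq|\Phi|\leq N^j$, we conclude that
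\[
c\geq pN^k+(1-p)N^{k-j}b\geq N^{k-j}b .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We prove (i) and (ii) together. Suppose that every $2$-face of $P$ depends on at most one coordinate. Then all mixed second differences of the indicator function of $P$ vanish, so this function is affine over the reals. An affine function with values in $\{0,1\}$ depends on at most one coordinate. Thus under the hypothesis of (i), some $2$-face depends on both its coordinates. Up to negations, it is $u\neq v$, $u\vee v$ or $u\wedge v$.

Let $(X,E)$ be a simple graph with $m$ vertices. According to the available face, we put into $\Phi$ for every edge $uv$ one of the following:
\begin{itemize}
\item the constraint $u\neq v$;
\item the two constraints $u\vee v$ and $\neg u\vee\neg v$;
\item the two constraints $u\wedge\neg v$ and $\neg u\wedge v$.
\end{itemize}
In the first two cases, the cost of an assignment is the number of uncut edges. In the third case, it is this number plus $|E|$.

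Apply Lemma~\ref{lem:reduction} with $j=2$ and with $N$ a sufficiently large constant multiple of $m^3$. Since $d\geq2$, we have $m^{d+1}n^{k-d-1}\leq m^3n^{k-3}\leq N^{k-2}$. A $\rho$-approximation for $J$ therefore gives an assignment for $\Phi$ of cost at most $\rho\,(\opt(\Phi)+1)$.

For $\rho=1+\varepsilon$, this is a cut that falls short of the maximum by at most $2\varepsilon|E|+2$ edges. A maximum cut has at least $|E|/2$ edges, and \textsc{Max Cut} is NP-hard to approximate within some constant factor~\cite{ALMSS}. This proves (i).

For (ii), use the disjunctions. Bipartite graphs can be solved exactly. For all other graphs $\opt(\Phi)\geq1$, so the cost obtained is at most $2\rho\cdot\opt(\Phi)$.

For (iii), let $\Phi$ be an instance of \textsc{3-SAT} on $m$ variables whose clauses are distinct and have three distinct variables each. Apply Lemma~\ref{lem:reduction} with $j=3$. If $\Phi$ is satisfiable, then $\opt(J)\leq m^{d+1}n^{k-d-1}$. Otherwise $\opt(J)\geq N^{k-3}=\Omega(n^{k-3})$. The ratio between these bounds is $\Omega(n^{d-2}/m^{d+1})$. It exceeds $n^{d-2-\eta}$ when $N$ is a sufficiently large constant power of $m$.
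\end{proof}

\end{document}
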